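# A short proof of the vanishing viscosity theorem for conservation laws with a discontinuous gradient-dependent flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a scalar conservation law whose flux is $f(u)$ where $u_x>0$ and $g(u)$ where $u_x<0$, with $f<g$. Amadori, Bressan and Shen proved that, for periodic $L^1$ data, its viscous approximations converge to a contractive semigroup of weak solutions. We give a short proof based on one inequality comparing two viscous solutions. The inequality shows that the approximations form a Cauchy family, with an explicit rate, and its dissipation term identifies the limiting flux.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R$, and write $\|\cdot\|_1$ for the norm of $L^1(\mathbb T)$. Assume
$$f,g\in C^2(\mathbb R),\qquad b:=g-f\ge c_0>0 .$$
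No convexity or growth condition is imposed. Put
$$H(u,\alpha)=\alpha f(u)+(1-\alpha)g(u)=g(u)-\alpha\, b(u).$$
The conservation law is
$$u_t+H(u,\Theta)_x=0,\qquad \Theta=\begin{cases}1&\text{where }u_x>0,\\ 0&\text{where }u_x<0.\end{cases}\tag{1}$$

Following [1, Definition 1.1], we call $u\in C([0,T];L^1(\mathbb T))$ a *weak solution* of (1) if there is a measurable $\Theta:[0,T]\times\mathbb R\to[0,1]$ such that:

- the sign condition in (1) holds at every point where $u_x$ exists;
- $\iint\{u\varphi_t+H(u,\Theta)\varphi_x\}\,dx\,dt=0$ for all $\varphi\in C^1_c((0,T)\times\mathbb R)$.

In [1, Definition 1.1] the range of $\Theta$ is printed as $\{0,1\}$. This is a misprint: the construction in [1] and the definition in [2] both use $[0,1]$. The remark at the end shows that the theorem would be false with $\{0,1\}$.

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,-1]$, $\theta(0)=\frac12$, and $\theta=1$ on $[1,\infty)$. Let $\theta_\varepsilon(p)=\theta(p/\varepsilon)$. For $\varepsilon,\delta>0$ the viscous equation is
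$$u_t+H\big(u,\theta_\varepsilon(u_x)\big)_x=\delta u_{xx}.\tag{2}$$
A *solution* of (2) is a function $u\in C([0,\infty);L^1(\mathbb T))$ such that $u,u_t,u_x,u_{xx}$ are continuous and satisfy (2) for $t>0$.

We use the total variation $\mathrm{TV}(w)=\sup_{z\ne0}|z|^{-1}\|w(\cdot+z)-w\|_1$, which equals $\|w'\|_1$ for $w\in C^1$. Given $M>0$, we write
$$L=\max_{[-M,M]}\max(|f'|,|g'|),\qquad B=\max_{[-M,M]}b .$$

**Theorem.** *Let $\bar u\in L^1(\mathbb T)$.*

**(a)** *For all $\varepsilon,\delta>0$, equation (2) has exactly one solution $S^{\varepsilon,\delta}_t\bar u$ with initial value $\bar u$. The maps $S_t^{\varepsilon,\delta}$ form a contractive semigroup on $L^1(\mathbb T)$.*

**(b)** *As $(\varepsilon,\delta)\to(0,0)$ in any manner, $S^{\varepsilon,\delta}_t\bar u$ converges in $L^1(\mathbb T)$ to a limit $S_t\bar u$, uniformly on bounded time intervals. The maps $S_t$ form a contractive semigroup on $L^1(\mathbb T)$.*

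**(c)** *The function $u(t,\cdot)=S_t\bar u$ is a weak solution of (1) on every interval $[0,T]$.*

**(d)** *If $\|\bar u\|_\infty\le M$ and $\mathrm{TV}(\bar u)\le V$, then*
$$\|S^{\varepsilon,\delta}_t\bar u-S_t\bar u\|_1\le 4V\sqrt{\delta t}+\frac{2M+2t(LV+B)}{\log(1+2M/\varepsilon)}.\tag{3}$$

### Previous work

Parts (a)–(c) are the main theorem of Amadori, Bressan and Shen [1, Theorem 1.1]. To my knowledge theirs is the only existing proof. It first builds a semigroup by a front tracking algorithm in which the local extrema change in time. It then turns each front tracking solution into an approximate solution of (2), by gluing viscous shock profiles, mollified small jumps and special profiles at the extrema. Finally it estimates the errors of this gluing. The argument occupies Sections 2–7 of [1]. Bressan and Shen [2] later characterized the semigroup trajectories among weak solutions, relying on the construction in [1].

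### What is new

The contribution is the proof, together with the rate (d) that it yields. It uses no front tracking, Riemann problems, travelling waves or notion of entropy solution. The convergence of front tracking, a separate result of [1], is neither used nor reproved.

We compare two viscous solutions through a convex function $\eta$ of their difference $w$. The two fluxes create errors of size $|w|\eta''(w)$ and $\varepsilon\eta''(w)$. Taking $\eta''(w)$ proportional to $1/(|w|+\varepsilon)$ makes both small, and this gives (b) and (d). Comparing a solution *with itself* in the same inequality gives (c).

The tools are classical. Doubling of variables is due to Kruzhkov [3], and its quantitative form to Kuznetsov [4]. The logarithmic smoothing of $|w|$ is the device of Yamada and Watanabe [5]. Doubling has also been used to prove uniqueness of entropy solutions for related equations of total variation type [6, 7]. No theorem from [1]–[7] is used.

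### The classical input

Like [1], we use standard theory for uniformly parabolic equations. We need only the following statement; see [8, Ch. V, §§1, 3, 8, and Ch. IV, §10].

> Let $A\in C^2(\mathbb R^2)$. Suppose that for every $M$ there are $\nu,\mu>0$ such that $\nu\le A_p(u,p)\le\mu$ and $|A|+|A_u|\le\mu(1+|p|)$ whenever $|u|\le M$. Then the equation $u_t=A(u,u_x)_x$ has the following properties.
>
> **(P1)** Each initial value in $C^\infty(\mathbb T)$ has a solution with $u,u_t,u_x,u_{xx}$ continuous on $[0,\infty)\times\mathbb T$.
>
> **(P2)** If a sequence of such solutions is uniformly bounded for $t\ge\tau$, then along a subsequence $u,u_t,u_x,u_{xx}$ converge locally uniformly for $t>\tau$.

This applies to (2) with $A=\delta p-H(u,\theta_\varepsilon(p))$, since $A_p=\delta+b(u)\theta_\varepsilon'(p)$. We use it only for fixed $\varepsilon,\delta$, to obtain existence in (a).

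## 2. The viscous semigroup: proof of (a)

Write $p^\pm=\max(\pm p,0)$. Since $p\,\theta_\varepsilon(p)=p^+$ for $|p|\ge\varepsilon$, and $0\le\theta_\varepsilon\le1$, we have
$$p\,\theta_\varepsilon(p)\ge p^+-\varepsilon\qquad\text{for all }p\in\mathbb R.\tag{4}$$

Let $u$ and $v$ solve (2) with parameters $(\varepsilon_1,\delta_1)$ and $(\varepsilon_2,\delta_2)$. Set
$$w=u-v,\quad p=u_x,\quad q=v_x,\quad \alpha=\theta_{\varepsilon_1}(p),\quad\beta=\theta_{\varepsilon_2}(q).$$
Subtracting the two equations gives
$$w_t+\Big[H(u,\alpha)-H(v,\alpha)-b(v)(\alpha-\beta)-(\delta_1p-\delta_2q)\Big]_x=0 .$$
Multiply by $\eta'(w)$, where $\eta\in C^2$ is convex, and integrate by parts. At any time $t>0$ at which $|u|,|v|\le M$, we have $|H(u,\alpha)-H(v,\alpha)|\le L|w|$, and therefore
$$\frac{d}{dt}\int_{\mathbb T}\eta(w)\,dx\le\int_{\mathbb T}\eta''(w)\Big[L|w||p-q|-b(v)(\alpha-\beta)(p-q)-(\delta_1p-\delta_2q)(p-q)\Big]dx.\tag{5}$$

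**Lemma 1.** *If $u,v$ solve (2) with the same parameters, then $\|u(t)-v(t)\|_1$ is nonincreasing on $[0,\infty)$. So are $\|u(t)\|_\infty$ and $\mathrm{TV}(u(t))$.*

*Proof.* As $\theta_\varepsilon$ is nondecreasing, the last two terms in (5) are nonpositive. Take $\eta(s)=\sqrt{s^2+\kappa^2}$. Then $|s|\eta''(s)\le1$, and $|s|\eta''(s)\to0$ for every $s$ as $\kappa\to0$. Integrate (5) over $[t_1,t_2]\subset(0,\infty)$. Dominated convergence gives $\|w(t_2)\|_1\le\|w(t_1)\|_1$, and continuity extends this to $t_1=0$.

Since $\int w\,dx$ is conserved, $\int w^\pm dx$ are also nonincreasing. Taking $v$ constant gives the claim for $\|u\|_\infty$. Taking $v(t,x)=u(t,x+z)$ gives the claim for $\mathrm{TV}(u)$. ∎

The next lemma deals with unbounded data.

**Lemma 2.** *For every $\bar u\in L^1(\mathbb T)$, equation (2) has a solution $u$ with initial value $\bar u$. Given $\bar u$ and $\tau,\varepsilon_0>0$, there are constants $M,V$, independent of $\varepsilon\in(0,\varepsilon_0]$ and $\delta>0$, such that*
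$$\|u(t)\|_\infty\le M,\qquad \mathrm{TV}(u(t))\le V\qquad\text{for all }t\ge\tau.\tag{6}$$

*Proof.* There is an even function $\Phi\in C^2(\mathbb R)$ with
$$\Phi\ge0,\qquad 0<\Phi''\le1,\qquad \Phi'(+\infty)=+\infty,\qquad \int_{\mathbb T}\Phi(\bar u)\,dx<\infty .$$
This is de la Vallée Poussin's construction. Choose $k_j>0$ with $k_{j+1}\ge k_j+2$ and $\int(|\bar u|-k_j)^+dx\le2^{-j}$. With $\chi(s)=(1-|s-1|)^+$, set $\Phi(0)=\Phi'(0)=0$ and
$$2\Phi''(s)=e^{-|s|}+\sum_{j\ge1}\chi(|s|-k_j).$$
The first three properties are clear. The fourth follows from $2\Phi(s)\le|s|+\sum_j(|s|-k_j)^+$.

Let $\bar u_k\to\bar u$ be mollifications. They have the same mean $m$ as $\bar u$, and $\int\Phi(\bar u_k)\le\int\Phi(\bar u)$ by Jensen's inequality. Let $u_k$ be the solutions given by (P1). Writing $p=\partial_xu_k$, we have
$$\frac d{dt}\int_{\mathbb T}\Phi(u_k)\,dx=\int_{\mathbb T}\Phi''(u_k)\,p\,\Big[H(u_k,\tfrac12)-\big(\theta_\varepsilon(p)-\tfrac12\big)b(u_k)-\delta p\Big]dx .$$
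The first term is an exact $x$-derivative and integrates to zero. The quantity $p(\theta_\varepsilon(p)-\frac12)$ is nonnegative, and by (4) it is at least $\frac12|p|-\varepsilon$. Hence
$$\frac d{dt}\int_{\mathbb T}\Phi(u_k)\,dx\le-\frac{c_0}2\,\mathrm{TV}\big(\Phi'(u_k)\big)+c_0\varepsilon .$$
Integrating over $[0,\tau]$, we find a time $t_k\in[0,\tau]$ such that
$$\mathrm{TV}\big(\Phi'(u_k(t_k))\big)\le K:=\frac{2}{c_0\tau}\int_{\mathbb T}\Phi(\bar u)\,dx+2\varepsilon_0 .$$
Define $M$ by $\Phi'(M)=\Phi'(|m|)+K$, and put $V=K/\min_{[-M,M]}\Phi''$. The function $u_k(t_k)$ takes its mean value $m$ somewhere. So $|u_k(t_k)|\le M$, and then $\mathrm{TV}(u_k(t_k))\le V$. By Lemma 1, $u_k$ satisfies (6).

By Lemma 1 again, $(u_k)$ is Cauchy in $C([0,\infty);L^1)$. Its limit has initial value $\bar u$ and satisfies (6). Since $\tau>0$ is arbitrary, (P2) shows that the limit is a solution of (2). ∎

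Lemma 2 gives existence. Lemma 1 gives contractivity and uniqueness, and uniqueness gives the semigroup law. This proves (a).

## 3. The key inequality

Let $u,v$ solve (2) with parameters $\varepsilon_1,\varepsilon_2\le\varepsilon$ and $\delta_1,\delta_2\le\delta$. Suppose that both satisfy (6) for some $\tau\ge0$ and $M>0$. Define a convex function $\eta\in C^2(\mathbb R)$ by
$$\eta(0)=\eta'(0)=0,\qquad\eta''(s)=\frac{\gamma}{|s|+\varepsilon},\qquad \gamma=\frac1{\log(1+2M/\varepsilon)} .$$
Explicitly,
$$\eta'(s)=\operatorname{sgn}(s)\,\frac{\log(1+|s|/\varepsilon)}{\log(1+2M/\varepsilon)}.\tag{7}$$
For $|s|\le2M$ we have
$$|\eta'(s)|\le1,\qquad 0\le\eta(s)\le|s|\le\eta(s)+2M\gamma.\tag{8}$$
The last inequality holds because $\int_0^{2M}(1-\eta'(s))\,ds=\int_0^{2M}s\,\eta''(s)\,ds\le2M\gamma$.

For $h>0$ let $\rho(z)=h^{-2}(h-|z|)^+$, so that
$$\int\rho\,dz=1,\qquad\int|z|\rho\,dz=\frac h3,\qquad\int|\rho'|\,dz=\frac2h .$$
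We use the notation of Section 2 with $u$ replaced by its translate $u(t,x+z)$, which solves the same equation. Thus
$$w=u(t,x+z)-v(t,x),\qquad p=u_x(t,x+z)=\partial_zw,$$
while $q=v_x(t,x)$ and $\beta=\theta_{\varepsilon_2}(q)$ do not depend on $z$. With integrals over $(x,z)\in\mathbb T\times\mathbb R$, put
$$E(t)=\iint\eta(w)\,\rho\,dx\,dz,\qquad D(t)=\iint\eta''(w)\big[(1-\beta)p^++\beta p^-\big]\rho\,dx\,dz\ge0 .$$
By (8), $E$ is continuous on $[\tau,\infty)$ and $0\le E\le2M$ there.

**Lemma 3.** *For $t>\tau$,*
$$E'(t)+c_0D(t)\le R:=2\gamma(LV+B)+\frac{4\delta V}{h}.\tag{9}$$

*Proof.* Multiply (5) by $\rho(z)$ and integrate in $z$. We bound the three terms in turn.

*First term.* Since $|w|\eta''(w)\le\gamma$, it contributes at most $\gamma L\iint(|p|+|q|)\rho\le2\gamma LV$.

*Second term.* By (4), and because $q^+\ge\alpha q$,
$$(\alpha-\beta)(p-q)\ge(p^+-\beta p)+(q^+-\alpha q)-2\varepsilon\ge(1-\beta)p^++\beta p^--2\varepsilon .$$
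Since $c_0\le b(v)\le B$ and $\varepsilon\eta''\le\gamma$, this term contributes at most $-c_0D+2\gamma B$.

*Third term.* We have $-(\delta_1p-\delta_2q)(p-q)\le(\delta_1+\delta_2)pq$. As $\eta''(w)p=\partial_z[\eta'(w)]$, integration by parts in $z$ gives
$$\iint\eta''(w)\,pq\,\rho=-\iint\eta'(w)\,q\,\rho'\le\frac{2V}h .$$
So this term contributes at most $4\delta V/h$. ∎

## 4. Convergence: proof of (b) and (d)

Suppose first that $\|\bar u\|_\infty\le M$ and $\mathrm{TV}(\bar u)\le V$. Let $u,v$ be as in Section 3, both with initial value $\bar u$. By Lemma 1 they satisfy (6) with $\tau=0$.

Translation by $z$ changes $u(t)$ by at most $V|z|$ in $L^1$. So (8) gives
$$E(0)\le\frac{Vh}3,\qquad\|u(t)-v(t)\|_1\le E(t)+2M\gamma+\frac{Vh}3 .$$
By Lemma 3, $E(t)\le E(0)+tR$. Therefore
$$\|u(t)-v(t)\|_1\le\frac{2Vh}{3}+\frac{4\delta Vt}{h}+2\gamma\big(M+t(LV+B)\big).$$
For $t>0$ choose $h=2\sqrt{\delta t}$. Then $\|u(t)-v(t)\|_1$ is at most the right side of (3), whenever $\varepsilon_1,\varepsilon_2\le\varepsilon$ and $\delta_1,\delta_2\le\delta$. Hence the viscous solutions form a Cauchy family in $C([0,T];L^1)$ as $(\varepsilon,\delta)\to(0,0)$. Taking $(\varepsilon_1,\delta_1)=(\varepsilon,\delta)$ and letting $(\varepsilon_2,\delta_2)\to(0,0)$ proves (d).

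Such data are dense in $L^1(\mathbb T)$, and every $S_t^{\varepsilon,\delta}$ is a contraction. So convergence in $C([0,T];L^1)$ holds for all $\bar u\in L^1(\mathbb T)$, and each $S_t$ is a contraction. Finally, $S_{t+s}=S_tS_s$ because
$$\|S^{\varepsilon,\delta}_{t+s}\bar u-S_tS_s\bar u\|_1\le\|S^{\varepsilon,\delta}_s\bar u-S_s\bar u\|_1+\|S^{\varepsilon,\delta}_tS_s\bar u-S_tS_s\bar u\|_1\to0 .$$
This proves (b). ∎

## 5. The limit is a weak solution: proof of (c)

Let $\bar u\in L^1(\mathbb T)$, and let $u(t,x)$ be any measurable representative of $S_t\bar u$ on $[0,T]\times\mathbb T$. Take $\varepsilon_n,\delta_n\to0$, and set
$$u_n(t)=S_t^{\varepsilon_n,\delta_n}\bar u,\qquad \beta_n=\theta_{\varepsilon_n}(\partial_xu_n).$$
After passing to a subsequence, $u_n\to u$ a.e., and $\beta_n$ converges weakly-$*$ in $L^\infty$ to a function $\Theta$ with values in $[0,1]$.

Fix $\tau\in(0,T)$ and let $Q=(\tau,T)\times\mathbb T$. By Lemma 2, all the $u_n$ satisfy (6) with the same $M$ and $V$.

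**The equation.** On $Q$, the functions $g(u_n)$ and $b(u_n)$ are uniformly bounded and converge a.e. Hence
$$H(u_n,\beta_n)=g(u_n)-\beta_nb(u_n)\to H(u,\Theta)\qquad\text{weakly-}*\text{ in }L^\infty(Q).$$
Also $\delta_n\partial_x^2u_n\to0$ in distributions. As $\tau$ is arbitrary, $u_t+H(u,\Theta)_x=0$ in distributions on $(0,T)\times\mathbb R$. Since $u$ and $H(u,\Theta)$ are locally bounded there, test functions in $C^1_c$ are allowed.

**The sign condition.** Fix $r>0$. Apply Lemma 3 with both solutions equal to $u_n$, with $(\varepsilon,\delta)=(\varepsilon_n,\delta_n)$, and with $h=2r$. Write $\eta_n$ and $R_n$ for the corresponding $\eta$ and $R$. Note that $R_n\to0$.

Now $w=0$ at $z=0$, so
$$J_n(t,x):=\eta_n'\big(u_n(t,x+r)-u_n(t,x)\big)=\int_0^r\eta_n''(w)\,p\,dz .$$
Since $\rho\ge1/(4r)$ on $[0,r]$, it follows that
$$J_n^\pm\le4r\int_{\mathbb R}\eta_n''(w)\,p^\pm\rho\,dz .$$
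Recall that $\beta_n$ does not depend on $z$. Integrating (9) in time and using $0\le E\le2M$, we obtain
$$\iint_Q\big[(1-\beta_n)J_n^++\beta_nJ_n^-\big]\,dx\,dt\le4r\int_\tau^TD\,dt\le\frac{4r}{c_0}\,(2M+TR_n).\tag{10}$$

Consider the disjoint measurable subsets of $[0,T]\times\mathbb T$
$$P_r=\{u(t,x+r)>u(t,x)\},\qquad N_r=\{u(t,x+r)<u(t,x)\}.$$
By (7), $\eta_n'(s_n)\to\operatorname{sgn}s$ whenever $s_n\to s\ne0$. Thus $J_n\to1$ a.e. on $Q\cap P_r$ and $J_n\to-1$ a.e. on $Q\cap N_r$. Moreover $|J_n|\le1$ on $Q$, so these limits also hold in $L^1$. Restrict the two nonnegative terms in (10) to $P_r$ and $N_r$ respectively, and let $n\to\infty$:
$$\iint_{Q\cap P_r}(1-\Theta)\,dx\,dt+\iint_{Q\cap N_r}\Theta\,dx\,dt\le\frac{8Mr}{c_0}.\tag{11}$$

Let $P$ be the set of points lying in $P_{1/k}$ for all large integers $k$, and define $N$ in the same way. By (11) and Fatou's lemma, and since $\tau$ is arbitrary, $\Theta=1$ a.e. on $P$ and $\Theta=0$ a.e. on $N$. These sets are disjoint. So we can change $\Theta$ on a null set to make it $1$ on all of $P$ and $0$ on all of $N$. This does not affect the equation.

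Every point where $u_x$ exists and is positive belongs to $P$. Every point where $u_x$ exists and is negative belongs to $N$. This proves (c) and completes the proof of the Theorem. ∎

**Remark (the range of $\Theta$).** Take $f=0$, $g=1$, and a smooth nonconstant $\bar u$. Then (2) reads $u_t=\Psi'(u_x)_x$, where
$$\Psi(p)=\int_0^p\big(\theta_\varepsilon(s)-\tfrac12+\delta s\big)\,ds,\qquad 0\le\Psi(p)\le\tfrac12\big(|p|+\delta p^2\big).$$
Multiplying by $u_t$ gives $\iint u_t^2\,dx\,dt\le\int\Psi(\bar u')\,dx$, which stays bounded as $\varepsilon,\delta\to0$. So the limit has $u_t\in L^2$. Any $\Theta$ as in the definition satisfies $\Theta_x=u_t$, and hence $\Theta(t,\cdot)\in H^1_{\rm loc}$ for a.e. $t$. If $\Theta$ took only the values $0$ and $1$, it would be a.e. constant in $x$, and then $u\equiv\bar u$. This contradicts the sign condition, because $\bar u'$ takes both signs. Values of $\Theta$ in $(0,1)$ are therefore necessary.
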